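\documentclass[letterpaper,12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks,citecolor=teal,linkcolor=teal]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\bA}{\boldsymbol A}
\newcommand{\sA}{\mathsf A}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\zero}{\boldsymbol 0}
\newcommand{\binf}{\boldsymbol\infty}
\newcommand{\vac}{v_\emptyset}
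\newcommand{\ind}{\mathbf 1}
\newcommand{\oprod}{\mathop{\overrightarrow{\prod}}}

\title[The cap and tube with arbitrary contact orders]{Operator formulae for the equivariant cap and tube with arbitrary contact orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove operator formulae for the $\C^*$-equivariant Gromov-Witten theory of $\PP^1$ relative to one or two points, in all genera, with contact orders of either sign and descendants at all markings. The two cases treated by Urundolil Kumaran and Wu are specializations. We compute the entire polynomial in the root order whose constant term defines these invariants, with an optimal bound for its range of validity. As an application, we express the theory of any target curve with negative contact orders through its ordinary relative theory.
\end{abstract}

\maketitle

\section{Introduction}
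\subsection{Overview}

Relative Gromov-Witten (GW-) invariants of a smooth projective pair $(X,D)$ can be read off from the root stacks $X_{D,r}$. For large $r$, an orbifold invariant with small ages is a polynomial in $r$, and its constant term is a relative invariant \cite{ACW,TY}. Fan, Wu and You \cite{FWY,FWY2} proved that polynomiality persists, after rescaling, for ages close to $1$. They took the constant term as the definition of relative invariants with negative contact orders, and we use their definition throughout.

The basic examples are the cap $(\PP^1,0)$ and the tube $(\PP^1,0\cup\infty)$. For positive contact orders, Okounkov and Pandharipande \cite{OP1,OP3} wrote their invariants as vacuum expectations on the infinite wedge space. Urundolil Kumaran and Wu \cite{KW} studied the large $r$ behavior of Johnson's formula \cite{J} for orbifold lines. They reduced the relative theory to the constant terms of certain functions $f_{\vec a}$, indexed by vectors $\vec a$ of contact orders, and obtained operator formulae in two cases:
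\begin{enumerate}
\item[(I)] equivariant invariants with positive contact orders;
\item[(II)] non-equivariant stationary invariants with contact orders of both signs.
\end{enumerate}
Neither case allows descendants at relative markings. The constant terms for general $\vec a$, which would give the equivariant theory with negative contact orders, are left open at the end of \cite[Section 4.1]{KW}.

Here we solve this problem and remove all of these restrictions. The coefficient attached to $\vec a$ is evaluated exactly in $r$, as an integral over a polytope. At $r=0$ it is the Laplace transform of a zonotope. Positive contact orders, negative contact orders and interior markings all enter in the same way, up to one elementary factor.

The closest work since \cite{KW} that we know of is \cite{HJ}, which derives an operator formula for the orbifold cap on the way to the Virasoro constraints for orbifold curves. There the root order at $0$ stays fixed and the relative conditions are ordinary partitions. The integrable hierarchy attached to the relative line is the subject of \cite{DRH}.

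Several ideas below come from earlier work. The use of Johnson's formula and the expansion over set partitions are from \cite{KW}. We compute the terms of that expansion by a standard Birkhoff-type recursion (see \cite{EMP}). The resulting Lie elements are versions of the generalized retarded functions, whose relation to permutohedral cones is explained in \cite{NO}. We sum the cones with Brion's formula \cite{Br}. Sums over permutations with the same denominators as ours occur in the formula of \cite{BSSZ} for $\psi$-integrals over double ramification cycles. The inversion of the cap in Section \ref{sec:curves} follows \cite{OP3,HJ}.

\subsection{Basic setup}
For a vector $z=(z_1,\dots,z_n)$ and $S\subset[n]=\{1,\dots,n\}$, we write $z_S=\sum_{i\in S}z_i$ and $|z|=z_{[n]}$. For $\vec a\in\Z^n$ we put
\[d_+(\vec a)=\sum_{a_i>0}a_i .\]

\subsubsection{Orbifold lines}
Let $\cC_{r,s}$ be $\PP^1$ with an $r$-th root at $0$ and an $s$-th root at $\infty$. We follow the conventions of \cite{KW}. The equivariant classes of the fixed points satisfy $\zero-\binf=t$. We write $\zero_{0/r}=\zero$, and for $0<a<r$ we write $\zero_{a/r}$ for the unit of the twisted sector of age $a/r$ over $0$. Descendants $\tau_k$ use the psi-classes pulled back from stable maps to the coarse curve. For $|a|<r$, set
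\[\phi_a=\zero_{a/r}\quad(a\ge0),\qquad \phi_a=r\,\zero_{(r+a)/r}\quad(a<0),\]
and define $\phi^*_b$ over $\infty$ in the same way, using $s$. Thus $\phi_a$ represents contact order $a$, and $\phi_0$ is an interior insertion of $\zero$.

\subsubsection{Invariants of the cap and tube}
For integer vectors with $|\vec a|=|\vec b|=d\ge0$, consider the disconnected equivariant series
\[G_{r,s}(\vec a,z\,|\,\vec b,w)=\sum_{g}\sum_{k_i,l_j\ge0}\prod_i z_i^{k_i+1}\prod_jw_j^{l_j+1}
\Big\langle\prod_i\tau_{k_i}(\phi_{a_i})\prod_j\tau_{l_j}(\phi^*_{b_j})\Big\rangle^{\bullet\,\cC_{r,s},\,\C^*}_{g,d}.\]
Define $G_r(\vec a,z\,|\,w)$ by the same formula on $\cC_{r,1}$, with $\binf$ in place of every $\phi^*_{b_j}$. The dimension constraint recovers the genus from the power of $t$. The constant terms in $r$ and $s$ of these series are denoted by $G(\vec a,z\,|\,\vec b,w)$ and $G(\vec a,z\,|\,w)$. They contain all equivariant descendant invariants of the tube and of the cap.

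\subsubsection{The vertex operator}
For real $r$ and $z_1,\dots,z_n>0$, put
\[h_r(S)=\frac{e^{-r|z|/2}(e^{rz_S}-1)-rz_S}{r^2},\qquad h_0(S)=-\frac{z_S(|z|-z_S)}2,\]
\[\Pi_r(z)=\{x\in\R^n:\ x_S\ge h_r(S)\text{ for all }S\subset[n],\ \ |x|=h_r([n])\}.\]
We give this polytope the measure $dx=dx_1\cdots dx_{n-1}$, a unit mass if $n=1$. Define
\begin{equation}\label{eq:Z}
\sZ_r(\vec a,z)=\int_{\Pi_r(z)}\Big(1+\frac{rx_1}{z_1}\Big)\prod_{i=1}^n\Big(1+\frac{rx_i}{z_i}\Big)^{\frac{tz_i+a_i}{r}-1}dx .
\end{equation}
We always read \eqref{eq:Z} as a power series in $z$, written out in \eqref{eq:Zseries}. Its coefficients are polynomials in $r$, $t$ and $\vec a$. At $r=0$,
\begin{equation}\label{eq:Z0}
\sZ_0(\vec a,z)=\int_{\Pi_0(z)}e^{\sum_i a_ix_i/z_i}\,dx,\qquad
\Pi_0(z)=\sum_{i<j}z_iz_j\left[-\tfrac12,\tfrac12\right](e_i-e_j).
\end{equation}
For nonempty $B\subset[n]$, let $\sZ_r(B)$ be the series formed from the $a_i,z_i$ with $i\in B$, in increasing order of $i$. Finally, set
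\[\zeta_i=t+\frac{a_i}{z_i},\]
\begin{equation}\label{eq:V}
\sV_r(\vec a,z,t)=\prod_{i:\,a_i\le0}\zeta_i\ \sum_{P}\ \oprod_{B\in P}\frac{\sZ_r(B)}{\zeta_{\min B}}\,\cE_{a_B}(z_B).
\end{equation}
Here $P$ runs over the set partitions of $[n]$, and the blocks are placed from left to right by increasing minimum. The operators $\cE_j$, $\alpha_j$ and $\bA^*$ are recalled in Section \ref{sec:wedge}.

\subsection{Main results}
We write $[\,\cdot\,]_+$ for the part of a series in which every descendant variable has positive exponent, after expansion as in Section \ref{sec:exp}. This discards the unstable terms.

\begin{thm}[see Theorems \ref{thm:cap} and \ref{thm:tube}]\label{thm:A}
For all integer vectors with $|\vec a|=|\vec b|\ge0$,
\begin{align*}
G(\vec a,z\,|\,w)&=\Big[\Big\langle \sV_0(\vec a,z,t)\,e^{\alpha_{-1}}\prod_j\bA^*(w_j)\Big\rangle\Big]_+,\\
G(\vec a,z\,|\,\vec b,w)&=\Big[\Big\langle \sV_0(\vec a,z,t)\,\sV_0(\vec b,w,-t)^*\Big\rangle\Big]_+ .
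\end{align*}
\end{thm}

If at most one $a_i$ vanishes, the operator has the shorter, symmetric form
\begin{equation}\label{eq:sym}
\sV_0(\vec a,z,t)=\prod_{i:\,a_i\le0}\zeta_i\ \sum_{\sigma\in S_n}
\frac{\cE_{a_{\sigma_1}}(z_{\sigma_1})\cdots\cE_{a_{\sigma_n}}(z_{\sigma_n})}
{(\zeta_{\sigma_1}-\zeta_{\sigma_2})\cdots(\zeta_{\sigma_{n-1}}-\zeta_{\sigma_n})\,\zeta_{\sigma_n}};
\end{equation}
see Proposition \ref{prop:sym}. Theorem \ref{thm:A} is the constant term of an exact statement.

\begin{thm}[see Theorems \ref{thm:cap} and \ref{thm:tube}]
For $r>d_+(\vec a)$ and $s>d_+(\vec b)$, the same formulae with $\sV_r$ and $\sV_s$ in place of $\sV_0$ compute $G_r$ and $G_{r,s}$. In this range the invariants are polynomials in $r$ and $s$.
\end{thm}

The inequality cannot be weakened to $r\ge d_+(\vec a)$; see Example \ref{ex:sharp}.

Our last result, Theorem \ref{thm:curves}, concerns any smooth projective curve relative to any number of points. It writes every invariant with arbitrary contact orders as an explicit finite combination of ordinary relative invariants, which are determined in \cite{OP1,OP3}. Descendants of the identity, of odd classes and at relative markings are all allowed.

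\subsection{Organization of the paper}
Section \ref{sec:wedge} recalls Johnson's formula. Section \ref{sec:main} proves the formulae for the cap and tube, and Section \ref{sec:curves} treats general curves. Section \ref{sec:ex} recovers cases (I) and (II) and gives further examples. Two technical lemmas are proved in Appendices \ref{app:lie} and \ref{app:poly}.

\section{Orbifold invariants on the infinite wedge}\label{sec:wedge}

\subsection{Operators}
We work in the charge zero part of the infinite wedge space \cite{OP1}. It has an orthonormal basis $v_\lambda$ indexed by partitions, and the energy operator acts by $Hv_\lambda=|\lambda|v_\lambda$. We write $\langle A\rangle=(A\vac,\vac)$. Put $\varsigma(z)=e^{z/2}-e^{-z/2}$ and $\cS(z)=\varsigma(z)/z$. The operator
\[\cE_j(z)=\sum_{k\in\Z+\frac12}e^{z(k-\frac j2)}E_{k-j,k}+\frac{\delta_{j,0}}{\varsigma(z)}\]
lowers the energy by $j$, has adjoint $\cE_{-j}(z)$, and satisfies
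\begin{equation}\label{eq:comm}
[\cE_j(z),\cE_k(w)]=\varsigma(jw-kz)\,\cE_{j+k}(z+w).
\end{equation}
Let $\alpha_j=\cE_j(0)$ for $j\ne0$. For a partition $\nu$, put $\alpha_{\pm\nu}=\prod_i\alpha_{\pm\nu_i}$ and $\mathfrak z(\nu)=|\mathrm{Aut}\,\nu|\prod_i\nu_i$. The vectors $\alpha_{-\nu}\vac$ form an orthogonal basis with squared norms $\mathfrak z(\nu)$.

\subsection{Johnson's formula}
For $m\in\Z$, let $(1+N)_m=\Gamma(1+N+m)/\Gamma(1+N)$, a rational function of $N$. For $|a|<r$ define
\begin{equation}\label{eq:A}
\sA_a(z)=\sum_{m\in\Z}\frac{(tz)^m\,\cS(rz)^{N+m}}{(1+N)_m}\,\cE_{a+mr}(z),\qquad N=\frac{tz+a}{r}.
\end{equation}
With the genus variable set to $1$, Johnson's operators are
\[\bA_{0/r}(z)=\sA_0(z),\qquad \bA_{a/r}(z)=t^{a/r}\frac{z}{tz+a}\,\sA_a(z)\quad(0<a<r).\]
We obtain $\bA^*_{b/s}$ from $\bA_{b/s}$ by taking the adjoint and replacing $t$ by $-t$. Let $\mathsf P_d$ be the projection onto energy $d$.

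\begin{thm}[\cite{J}; see {\cite[Theorem 3.11]{KW}}]\label{thm:J}
Let $0\le a_i<r$ and $0\le b_j<s$. The series of disconnected equivariant degree $d$ invariants of $\cC_{r,s}$ with insertions $\sum_kz_i^{k+1}\tau_k(\zero_{a_i/r})$ and $\sum_lw_j^{l+1}\tau_l(\binf_{b_j/s})$ equals
\[\Big[\Big\langle\prod_i\bA_{a_i/r}(z_i)\;e^{t\alpha_r/r}\,\frac{\mathsf P_d}{t^{d/r}(-t)^{d/s}}\,e^{-t\alpha_{-s}/s}\prod_j\bA^*_{b_j/s}(w_j)\Big\rangle\Big]_+ ,\]
for any order of the factors in each product.
\end{thm}

Shifting $m$ by one and using $(1+N)(2+N)_{m-1}=(1+N)_m$, we find
\[r\,\bA_{(r+a)/r}(z)=t^{a/r}\sA_a(z)\qquad(-r<a<0).\]
So the insertion $\phi_{a_i}$ corresponds to the operator
\begin{equation}\label{eq:legs}
t^{a_i/r}\zeta_i^{-1}\sA_{a_i}(z_i)\quad\text{if }a_i>0,\qquad\qquad t^{a_i/r}\sA_{a_i}(z_i)\quad\text{if }a_i\le0.
\end{equation}
For the cap we also need
\[\bA(w)=t^H\bA_{0/1}(w)\,t^{-H}=\cS(w)^{tw}\sum_{k\in\Z}\frac{\varsigma(w)^k}{(1+tw)_k}\cE_k(w),\]
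and its adjoint with $t$ replaced by $-t$, denoted by $\bA^*(w)$.

\subsection{Expansions}\label{sec:exp}
Put $q_i=z_i/z_{i+1}$ for $i<n$ and $q_n=z_n$. All series in $z$ are expanded in
\[\LL=\Q(t)[[q_1,\dots,q_n]][(q_1\cdots q_n)^{-1}],\]
that is, in the region $|z_1|\ll\dots\ll|z_n|$. This ring contains $\Q(t)[[z]]$ and every $1/\varsigma(z_B)$. We call a family \emph{summable} if, after multiplication by one fixed monomial, it lies in $\Q(t)[[q]]$ and tends to zero $q$-adically. The variables $w$ are treated in the same way, independently of $z$.

\section{Operator formulae for the cap and tube}\label{sec:main}

\subsection{Two lemmas}
Let $\sigma=(\sigma_1,\dots,\sigma_p)$ be an ordering of a nonempty set $B\subset[n]$, and put
\[D_\sigma(\xi)=\prod_{j=1}^{p-1}(\xi_{\sigma_j}-\xi_{\sigma_{j+1}}).\]
Given $m\in\Z^n$, let $M_j=m_{\sigma_1}+\dots+m_{\sigma_j}$. Let $\theta_j=1$ if $\min B\in\{\sigma_1,\dots,\sigma_j\}$, and $\theta_j=0$ otherwise. With $\ind[\,\cdot\,]$ the indicator of a condition, define
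\begin{equation}\label{eq:eps}
\epsilon_\sigma(m)=\ind[m_B=0]\prod_{j:\,\sigma_j<\sigma_{j+1}}\ind[M_j\ge\theta_j]\prod_{j:\,\sigma_j>\sigma_{j+1}}\big(-\ind[M_j<\theta_j]\big).
\end{equation}
Define $\epsilon^0_\sigma(m)$ in the same way with all $\theta_j=0$. In the free associative algebra on $X_1,\dots,X_n$, write $X_\sigma=X_{\sigma_1}\cdots X_{\sigma_p}$ and
\[L_B(m)=\sum_{\sigma}\epsilon_\sigma(m)X_\sigma ,\]
the sum being over the orderings of $B$. The following lemma is proved in Appendix \ref{app:lie}.

\begin{lem}\label{lem:lie}
Give $X_i$ the degree $m_i$.
\begin{enumerate}
\item[(i)] Each $L_B(m)$ is a Lie polynomial.
\item[(ii)] The difference $X_1\cdots X_n-\sum_P\oprod_{B\in P}L_B(m)$ is a linear combination of multilinear products that begin with a Lie monomial of negative degree or end with a Lie monomial of positive degree.
\item[(iii)] $\sum_P\oprod_{B\in P}L_B(m)=\sum_{\sigma\in S_n}\epsilon^0_\sigma(m)X_\sigma$.
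\end{enumerate}
\end{lem}

These signs have simple generating series. If $m_B=0$, then $\xi^{-m}=\prod_{i\in B}\xi_i^{-m_i}$ equals $\prod_j\rho_j^{M_j}$, where $\rho_j=\xi_{\sigma_{j+1}}/\xi_{\sigma_j}$. Both $\sum_{M\ge\theta}\rho^M$ and $-\sum_{M<\theta}\rho^M$ are expansions of $\rho^\theta/(1-\rho)$. Hence
\begin{equation}\label{eq:cones}
\sum_{m\in\Z^B}\epsilon_\sigma(m)\,\xi^{-m}=\frac{\prod_{i\in B}\xi_i}{\xi_{\min B}\,D_\sigma(\xi)},\qquad
\sum_{m\in\Z^B}\epsilon^0_\sigma(m)\,\xi^{-m}=\frac{\prod_{i\in B}\xi_i}{\xi_{\sigma_p}\,D_\sigma(\xi)} .
\end{equation}
For every $\sigma$, the right sides are expanded in the same ratios $\xi_j/\xi_i$ with $i<j$.

The second lemma concerns the polytope. For $\sigma\in S_n$ and $i=\sigma_j$, put
\begin{equation}\label{eq:vertex}
\delta^\sigma_i=\frac12\Big(\sum_{l>j}z_{\sigma_l}-\sum_{l<j}z_{\sigma_l}\Big),\qquad
x_i^\sigma=\frac{z_i}{r}\big(\cS(rz_i)\,e^{r\delta_i^\sigma}-1\big).
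\end{equation}
At $r=0$ this means $x^\sigma_i=z_i\delta_i^\sigma$. Note that $\sum_iz_i\delta^\sigma_i=0$. For $k\in\Z_{\ge0}^n$, let
\[I_k(z)=\int_{\Pi_r(z)}\prod_i(x_i/z_i)^{k_i}\,dx .\]

\begin{lem}\label{lem:poly}
\begin{enumerate}
\item[(i)] We have $\int_{\Pi_r(z)}e^{x\cdot\xi}dx=\sum_{\sigma\in S_n}e^{x^\sigma\cdot\xi}/D_\sigma(\xi)$.
\item[(ii)] $I_k$ extends to an entire function of $z$. Its Taylor series lies in $\Q[r][[z]]$, has order at least $|k|+2n-2$, and is divisible by $z_1\cdots z_n$ if $n\ge2$.
\item[(iii)] $\Pi_0(z)$ is the zonotope in \eqref{eq:Z0}. At $r=0$, $I_k$ vanishes for odd $|k|$, and $I_0$ equals $T(z)=z_1\cdots z_n|z|^{n-2}$.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{app:poly}. The binomial expansion of \eqref{eq:Z} now reads
\begin{equation}\label{eq:Zseries}
\sZ_r(\vec a,z)=\sum_{k}\frac{I_k(z)}{k_1!\cdots k_n!}\prod_{j=0}^{k_1-1}(tz_1+a_1-jr)\prod_{i=2}^n\prod_{j=1}^{k_i}(tz_i+a_i-jr).
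\end{equation}
This series lies in $\Q[r,t,\vec a][[z]]$. Its value at $r=0$ is \eqref{eq:Z0}, because $|x|=0$ on $\Pi_0(z)$. By Lemma \ref{lem:poly}(ii), each block of \eqref{eq:V} has coefficient
\begin{equation}\label{eq:regular}
\frac{\prod_{i\in B,\,a_i\le0}\zeta_i}{\zeta_{\min B}}\,\sZ_r(B)\in\Q[r,t][[z]].
\end{equation}

\subsection{Products of Johnson's operators}
The next proposition is an explicit and effective form of \cite[Lemma 4.2]{KW}. It is the main step.

\begin{prop}\label{prop:main}
Let $|\vec a|=d\ge0$ and $r>d_+(\vec a)$. For every vector $v$ of energy $d$,
\[\big(\sA_{a_1}(z_1)\cdots\sA_{a_n}(z_n)\,v,\ \vac\big)=\zeta_1\cdots\zeta_n\sum_P\Big(\oprod_{B\in P}\frac{\sZ_r(B)}{\zeta_{\min B}}\cE_{a_B}(z_B)\,v,\ \vac\Big).\]
\end{prop}

\begin{proof}
Write $d_+=d_+(\vec a)$. Every subset sum satisfies $d-d_+\le a_S\le d_+$. In particular $|a_i|<r$. Let $N_i=(tz_i+a_i)/r$, and let $c_i(m)\in z_i^m\,\Q(t)[[z_i]]$ be the coefficient of $\cE_{a_i+mr}(z_i)$ in \eqref{eq:A}.

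\smallskip
\emph{Step 1: reduction to blocks.} The left side is the sum over $m\in\Z^n$ of
\[\prod_ic_i(m_i)\cdot(X_1\cdots X_n\,v,\vac),\qquad X_i=\cE_{a_i+rm_i}(z_i).\]
By energy, such a term vanishes unless $|m|=0$ and $m_{[j]}\ge0$ for all $j$. In that case $z^m=\prod_{j<n}q_j^{m_{[j]}}$, so the family is summable.

By \eqref{eq:comm}, a multilinear Lie monomial in the $X_i$, $i\in S$, is a multiple of $\cE_{a_S+rm_S}(z_S)$. If $m_S<0$, its index is at most $d_+-r<0$, so its image is orthogonal to $\vac$. If $m_S>0$, its index is at least $d-d_++r>d$, so it annihilates $v$. By Lemma \ref{lem:lie}(ii) we may therefore replace $X_1\cdots X_n$ with $\sum_P\oprod_BL_B(m)$.

Since $L_B(m)$ involves only the $m_i$ with $i\in B$, it remains to show that the following family is summable and that
\begin{equation}\label{eq:block}
\sum_{m\in\Z^B}\ \prod_{i\in B}c_i(m_i)\cdot L_B(m)=\frac{\prod_{i\in B}\zeta_i}{\zeta_{\min B}}\,\sZ_r(B)\,\cE_{a_B}(z_B).
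\end{equation}
To simplify notation we take $B=[n]$.

\smallskip
\emph{Step 2: evaluation of the Lie element.} Put $\gamma_i=a_i+rm_i$. Consider the associative algebra with basis $e_S$, $S\subset[n]$, in which
\[e_Se_{S'}=\exp\big(\tfrac12(\gamma_Sz_{S'}-\gamma_{S'}z_S)\big)\,e_{S\cup S'}\]
for disjoint $S,S'$, and all other products vanish. For disjoint sets, the commutator of $e_S$ and $e_{S'}$ has the same structure constant as that of $\cE_{\gamma_S}(z_S)$ and $\cE_{\gamma_{S'}}(z_{S'})$. So a multilinear Lie polynomial gives the same scalar when it is evaluated on the $e_{\{i\}}$ or on the $X_i$. Moreover $e_{\{\sigma_1\}}\cdots e_{\{\sigma_n\}}=\exp(\sum_i\gamma_i\delta_i^\sigma)\,e_{[n]}$. By Lemma \ref{lem:lie}(i),
\[L_{[n]}(m)=\sum_\sigma\epsilon_\sigma(m)\exp\Big(\sum_i\gamma_i\delta^\sigma_i\Big)\,\cE_{|\vec a|}(|z|).\]
As $\sum_iz_i\delta_i^\sigma=0$, we may replace $\gamma_i$ in the exponent by $\gamma_i+tz_i=r(N_i+m_i)$. Using \eqref{eq:vertex} and $|m|=0$, the left side of \eqref{eq:block} becomes $f\cdot\cE_{|\vec a|}(|z|)$, where
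\begin{equation}\label{eq:f}
f=\sum_\sigma\sum_m\epsilon_\sigma(m)\prod_i\frac{(z_i/r)^{m_i}}{(1+N_i)_{m_i}}\Big(1+\frac{rx_i^\sigma}{z_i}\Big)^{N_i+m_i}.
\end{equation}
If $\epsilon_\sigma(m)\ne0$, then $M_j\ge0$ at the ascents of $\sigma$ and $M_j\le0$ at its descents. Hence $z^m=\prod_j(z_{\sigma_j}/z_{\sigma_{j+1}})^{M_j}$ is a monomial in $q$ of degree at least $\sum_j|M_j|$. This proves summability.

\smallskip
\emph{Step 3: summation.} Introduce variables $\eta_i$, put $\xi_i=\eta_i/z_i$, and let
\[\widehat\LL=\Q(t)[\eta_1^{\pm1},\dots,\eta_n^{\pm1}][[q]][(q_1\cdots q_n)^{-1}].\]
For $i<j$, the ratio $\xi_j/\xi_i$ has positive order in $q$. So does $x^\sigma\cdot\xi$. Thus \eqref{eq:cones} holds in $\widehat\LL$, and $e^{x^\sigma\cdot\xi}\in\widehat\LL$. Define a continuous $\LL$-linear map $U\colon\widehat\LL\to\LL$ by
\[U(\eta^k)=\prod_i\frac{r^{k_i}}{(1+N_i)_{-k_i}}\qquad(k\in\Z^n).\]
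These values lie in $\Q(t)[[z]]$ because $|a_i|<r$, so $U$ is well defined. For $k_i\ge0$, the $i$-th factor is $\prod_{j=0}^{k_i-1}(tz_i+a_i-jr)$.

The identity $(1+N)_m/(1+N)_{m-k}=k!\binom{N+m}{k}$ and the binomial theorem give
\[U\big(\xi^{-m}e^{x^\sigma\cdot\xi}\big)=\prod_i\frac{(z_i/r)^{m_i}}{(1+N_i)_{m_i}}\Big(1+\frac{rx_i^\sigma}{z_i}\Big)^{N_i+m_i}.\]
We substitute this in \eqref{eq:f}, sum over $m$ by \eqref{eq:cones}, and apply Lemma \ref{lem:poly}(i) in each homogeneous degree in $\xi$:
\[f=U\Big(\xi_2\cdots\xi_n\sum_\sigma\frac{e^{x^\sigma\cdot\xi}}{D_\sigma(\xi)}\Big)
=U\Big(\frac{\eta_2\cdots\eta_n}{z_2\cdots z_n}\sum_{k\in\Z^n_{\ge0}}I_k(z)\frac{\eta^k}{k_1!\cdots k_n!}\Big).\]
By \eqref{eq:Zseries}, the last expression is $\zeta_2\cdots\zeta_n\,\sZ_r(\vec a,z)$. This proves \eqref{eq:block}.
\end{proof}

\subsection{Cap case}

\begin{thm}\label{thm:cap}
Let $|\vec a|\ge0$ and $r>d_+(\vec a)$. Then
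\[G_r(\vec a,z\,|\,w)=\Big[\Big\langle \sV_r(\vec a,z,t)\,e^{\alpha_{-1}}\prod_j\bA^*(w_j)\Big\rangle\Big]_+ .\]
Each coefficient of the right side is a polynomial in $r$, and $G(\vec a,z\,|\,w)$ is obtained by replacing $\sV_r$ with $\sV_0$.
\end{thm}

\begin{proof}
Let $d=|\vec a|$ and let $v$ have energy $d$. Since $r>d$, we have $e^{t\alpha_r/r}v=v$. The powers of $t$ in \eqref{eq:legs} multiply to $t^{d/r}$. So Proposition \ref{prop:main} gives
\begin{equation}\label{eq:half}
t^{-d/r}\big(\mathcal O_1\cdots\mathcal O_n\,e^{t\alpha_r/r}v,\ \vac\big)=\big(\sV_r(\vec a,z,t)\,v,\ \vac\big),
\end{equation}
where $\mathcal O_i$ is the operator \eqref{eq:legs}. In Theorem \ref{thm:J} with $s=1$, take
\[v=(-t)^{-d}\,\mathsf P_d\,e^{-t\alpha_{-1}}\prod_j\bA^*_{0/1}(w_j)\vac=\mathsf P_d\,e^{\alpha_{-1}}\prod_j\bA^*(w_j)\vac .\]
The projection can be dropped because $\sV_r$ lowers the energy by $d$. This proves the formula. The dependence on $r$ enters only through the coefficients \eqref{eq:regular}, which proves the last assertion.
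\end{proof}

\subsection{Tube case}

\begin{thm}\label{thm:tube}
Let $|\vec a|=|\vec b|\ge0$, $r>d_+(\vec a)$ and $s>d_+(\vec b)$. Then
\[G_{r,s}(\vec a,z\,|\,\vec b,w)=\Big[\Big\langle \sV_r(\vec a,z,t)\,\sV_s(\vec b,w,-t)^*\Big\rangle\Big]_+ .\]
Each coefficient is a polynomial in $r$ and $s$, and $G(\vec a,z\,|\,\vec b,w)$ is obtained by replacing both $\sV_r$ and $\sV_s$ with $\sV_0$.
\end{thm}

\begin{proof}
In Theorem \ref{thm:J}, list the factors over $\infty$ in reverse order and expand $\mathsf P_d$ in the basis $v_\lambda$. The expectation becomes a finite sum of products of two matrix elements. One is the left side of \eqref{eq:half}. The other is the same expression with $(\vec a,z,r,t)$ replaced by $(\vec b,w,s,-t)$. Apply \eqref{eq:half} and \eqref{eq:regular} to both.
\end{proof}

\subsection{The symmetric form}

\begin{prop}\label{prop:sym}
If at most one $a_i$ vanishes, then \eqref{eq:sym} holds.
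\end{prop}

\begin{proof}
Multiply the statements (i) and (iii) of Lemma \ref{lem:lie} by $\xi^{-m}$ and sum over $m$. By \eqref{eq:cones}, the sum $\Lambda_B=\sum_\sigma X_\sigma/D_\sigma(\xi)$ over the orderings of $B$ is a Lie polynomial over $\Q(\xi)$, and
\[\sum_P\oprod_{B\in P}\frac{\Lambda_B}{\xi_{\min B}}=\sum_{\sigma\in S_n}\frac{X_\sigma}{D_\sigma(\xi)\,\xi_{\sigma_n}} .\]
The $\zeta_i$ and their differences are invertible in $\LL$, so we may set $\xi_i=\zeta_i$ and $X_i=\cE_{a_i}(z_i)$. As in Step 2 above, $\Lambda_B$ becomes $\cE_{a_B}(z_B)$ times $\sum_\sigma\exp(\sum_ia_i\delta_i^\sigma)/D_\sigma(\zeta)$. At $r=0$ we have $x^\sigma\cdot\zeta=\sum_ia_i\delta_i^\sigma$, so this scalar is $\sZ_0(B)$ by Lemma \ref{lem:poly}(i).
\end{proof}

\section{Arbitrary target curves}\label{sec:curves}

Let $X$ be a smooth projective curve and $D=\{p_1,\dots,p_\ell\}$. For each $j$, fix a vector $\vec a^{\,j}$ of nonzero integers with sum $d\ge0$. Let $\Phi_j$ be the product of the insertions $\sum_k(z^j_i)^{k+1}\tau_k(\phi_{a^j_i})$ at $p_j$. For a finite ordered set $Y$, put
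\[\mathsf I(Y)=\prod_{i\in Y}\sum_ky_i^{k+1}\tau_k(1).\]
Let $\Gamma$ be any monomial in descendants of classes in $H^1(X)\oplus H^2(X)$. Every non-equivariant invariant with these contact orders is a combination of coefficients of the series $\langle\Phi_1\cdots\Phi_\ell\,\mathsf I(Y)\,\Gamma\rangle_d^{\bullet\,(X,D)}$, defined as the constant term of the corresponding series for $X_{D,r}$. We write $\langle\,\cdots\,|\,\nu^1,\dots,\nu^\ell\rangle^\bullet$ for ordinary relative invariants, with unordered partitions as in \cite{OP1}.

Given a vector $\vec a$ of nonzero integers, append the elements of $Y$ after its entries, with contact order $0$ and variables $y_i$. Define
\[\sW^t(\vec a,z;Y)=\prod_{i:\,a_i<0}\zeta_i\ {\sum_P}'\ \oprod_{B\in P}\frac{\sZ_0(B)}{\zeta_{\min B}}\cE_{a_B}(z_B),\]
where $P$ runs over the partitions of all the markings that have no block contained in $Y$. The minimum of each block has nonzero contact order, so we may set $t=0$. Call the result $\sW(\vec a,z;Y)$.

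\begin{thm}\label{thm:curves}
The invariants of $X_{D,r}$ above are polynomials in $r$ for $r>\max_jd_+(\vec a^{\,j})$, and
\begin{multline*}
\langle\Phi_1\cdots\Phi_\ell\,\mathsf I(Y)\,\Gamma\rangle_d^{\bullet\,(X,D)}\\
=\sum_{Y=Y_0\sqcup\dots\sqcup Y_\ell}\ \sum_{\nu^1,\dots,\nu^\ell\vdash d}
\langle\mathsf I(Y_0)\,\Gamma\,|\,\nu^1,\dots,\nu^\ell\rangle^\bullet\prod_{j=1}^\ell\Big[\big\langle\sW(\vec a^{\,j},z^j;Y_j)\,\alpha_{-\nu^j}\big\rangle\Big]_+ .
\end{multline*}
\end{thm}

\begin{proof}
Degenerate $X_{D,r}$ to $X$ with a copy of $\cC_{r,1}$ glued to each $p_j$ at its ordinary point $\infty$. Lift the classes in $\Gamma$ so that they vanish on the new components. The degeneration formula (\cite{AF}; see \cite[Section 2.1]{HJ} for this form) expresses the orbifold series as the right side of the theorem, with each bracket $[\,\cdot\,]_+$ replaced by a series
\[R_r(\nu;Y')=\mathfrak z(\nu)\,\langle\Phi\,\mathsf I(Y')\,|\,\nu\rangle^{\bullet\,\cC_{r,1}/\infty}.\]
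Here $\Phi$ is the product of insertions attached to a single vector $\vec a$. It suffices to show that $R_r(\nu;Y')$ is polynomial for $r>d_+(\vec a)$, with constant term $[\langle\sW(\vec a,z;Y')\alpha_{-\nu}\rangle]_+$.

Take $X=\PP^1$ and $D=\{0\}$. Let $\omega$ be the point class, and let $\Gamma=\prod_j\sum_lw_j^{l+1}\tau_l(\omega)$, with any number of factors. The degeneration formula reads
\begin{equation}\label{eq:system}
F_r(Y;w)=\sum_{Y'\subset Y}\sum_{\nu\vdash d}R_r(\nu;Y')\,C(\nu;Y\setminus Y';w),
\end{equation}
where $F_r$ is a series of invariants of $\cC_{r,1}$ and $C$ is a series of the ordinary cap.

The collections $\{C(\nu;\emptyset;w)\}_w$, for $\nu\vdash d$, are linearly independent. Indeed, by the GW/Hurwitz correspondence \cite{OP1}, their coefficients are
\[\frac1{\mathfrak z(\nu)}\sum_{\lambda\vdash d}\chi^\lambda_\nu\,\frac{\dim\lambda}{d!}\prod_j\frac{\mathbf p_{l_j+1}(\lambda)}{(l_j+1)!}.\]
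The shifted power sums $\mathbf p_k$ separate partitions, and the character table is invertible. By induction on $|Y|$, the system \eqref{eq:system} therefore determines the $R_r$ from the $F_r$, by linear operations that do not depend on $r$.

We compute $F_r$ equivariantly, using the lifts $1=(\zero-\binf)/t$ and $\omega=\binf$, and then set $t=0$. By Theorem \ref{thm:cap}, $F_r$ is polynomial for $r>d_+(\vec a)$. Hence so is $R_r$, and its constant term is the unique solution of \eqref{eq:system} with $F_r$ replaced by its constant term.

It remains to exhibit that solution. Let $0_J$ denote the markings in $J\subset Y$, with contact order $0$. Blocks contained in $J$ stand at the right end of the product \eqref{eq:V}, so
\[t^{-|J|}\,\sV_0(\vec a,0_J)=\sum_{Y'\subset J}\sW^t(\vec a,z;Y')\cdot t^{-|J\setminus Y'|}\,\sV_0(0_{J\setminus Y'}).\]
Substitute this in Theorem \ref{thm:cap}, and insert the orthogonal basis $\alpha_{-\nu}\vac$ after $\sW^t$. The first factor becomes $[\langle\sW^t\alpha_{-\nu}\rangle]_+$. By \eqref{eq:E} below and \cite[Proposition 3.2]{OP3} (or \cite[Theorem 4.5]{KW}), a second factor of the form
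\[\frac1{\mathfrak z(\nu)}\Big[\Big\langle\alpha_\nu\,\sV_0(0_{J\setminus Y'})\,e^{\alpha_{-1}}\prod_{i\in Y\setminus J}\bA^*(y_i)\prod_j\bA^*(w_j)\Big\rangle\Big]_+\]
is an ordinary equivariant cap series. Summed over $J\supset Y'$ with the weights $(-1)^{|Y\setminus J|}t^{-|Y\setminus Y'|}$, these give the equivariant lift of $C(\nu;Y\setminus Y';w)$. Both factors are now regular at $t=0$. Setting $t=0$ shows that $[\langle\sW\alpha_{-\nu}\rangle]_+$ is the required solution.
\end{proof}

\begin{rmk}
For $Y=\emptyset$ and $\Gamma=\prod_i\tau_{l_i}(\omega)$, combining the theorem with \cite{OP1} gives a GW/Hurwitz correspondence for arbitrary contact orders. If $X$ has genus $g_X$, the series equals
\[\sum_{\lambda\vdash d}\Big(\frac{\dim\lambda}{d!}\Big)^{2-2g_X-\ell}\prod_{j=1}^\ell\Big[\big(\sW(\vec a^{\,j},z^j;\emptyset)\,v_\lambda,\vac\big)\Big]_+\prod_i\frac{\mathbf p_{l_i+1}(\lambda)}{(l_i+1)!}.\]
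\end{rmk}

\section{Examples}\label{sec:ex}

In the first two examples we list the positive contact orders first, then the negative ones, then the zeros. Having no descendant at a marking means taking the coefficient of $z_i^1$.

\begin{ex}[Case (I)]
Suppose that a block has at least two elements and that its minimum $i$ has $a_i>0$. Then its coefficient is divisible by $z_i^2$. So, without descendants at the positive markings, these markings form singletons and contribute $\prod\alpha_{a_i}/a_i$. For interior markings $\zeta_i=t$ and $\sZ_0=T$, whence
\begin{equation}\label{eq:E}
\sV_0(\vec 0,z,t)=\sum_P\prod_{B\in P}t^{|B|-1}\,T\big((z_i)_{i\in B}\big)\,\cE_0(z_B).
\end{equation}
This is the operator $E(z_1,\dots,z_n,t)$ of \cite{OP3,KW}. We recover case (I).
\end{ex}

\begin{ex}[Case (II) and its equivariant correction]
Consider a block with negative contact orders $b_1,\dots,b_p$ of sum $b$. Write $\cE_b(z)=\alpha_b+z\,\cE_b[0]+\cdots$. By Lemma \ref{lem:poly}, $\sZ_0-T$ has order at least $2p$. So the coefficient of $z_1\cdots z_p$ in the operator of this block equals its coefficient in
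\[z_1\prod_{i\ge2}(b_i+tz_i)\,|z|^{p-2}\,\cE_b(|z|).\]
That coefficient is
\[(p-1)!\,b_2\cdots b_p\;\cE_b[0]\ +\ t\,(p-2)!\,e_{p-2}(b_2,\dots,b_p)\,\alpha_b ,\]
where $e_{p-2}$ is the elementary symmetric polynomial and the second term is absent for $p=1$. At $t=0$, interior markings form singletons and contribute $\prod\cE_0(z_i)$. The first term then gives the coefficients $N_{\vec b_P}$ of \cite{KW}, which were found there using the WDVV equation. We recover case (II).
\end{ex}

\begin{ex}[Degree zero]\label{ex:dr}
Let $|\vec a|=0$, with $a_1<0$ and all other $a_i>0$. Only the partition with one block contributes to $\langle\sV_r\rangle$, so
\[G_r(\vec a,z\,|\,\emptyset)=\big[\sZ_r(\vec a,z)/\varsigma(|z|)\big]_+ .\]
By \cite{JPPZ}, the constant term consists of $\psi$-integrals over double ramification cycles. These were first computed in \cite{BSSZ}. For $\vec a=(-a,a)$, expanding \eqref{eq:Z} gives
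\[\frac{\sZ_r}{\varsigma(|z|)}=z_1z_2\Big(\frac1{z_1+z_2}+\frac{a^2-ar-1}{24}(z_1+z_2)+\frac{tr}{24}(z_1^2+z_1z_2+z_2^2)+\cdots\Big),\]
where the omitted terms have genus at least two. The genus one terms agree with a direct calculation by Chiodo's formula \cite{Ch}.
\end{ex}

\begin{ex}[The bound on $r$ is optimal]\label{ex:sharp}
Take $\vec a=(1,1)$, $\vec b=(2)$, $s>2$ and $r=2=d_+(\vec a)$, and extract the coefficient of $w^1$. The proof of Proposition \ref{prop:main} still applies, because the Lie monomials of nonzero degree that occur are single operators $\cE_{1+2m}$. However, for $v=\frac12\alpha_{-2}\vac$ we now have $e^{t\alpha_2/2}v=v+\frac t2\vac$. So the orbifold series differs from the value of the polynomial by $\frac12[\langle\bA_{1/2}(z_1)\bA_{1/2}(z_2)\rangle]_+$. By Example \ref{ex:dr} with $a=1$ and $r=2$, the coefficient of $z_1^2z_2$ in this difference is $-\frac1{48}$.
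\end{ex}

\appendix

\section{Lie elements and a triangular factorization}\label{app:lie}

We prove Lemma \ref{lem:lie}. All its assertions are multilinear, so we work in the quotient $\mathcal R$ of the free algebra by the words with a repeated letter. For $u\in\mathcal R$, let $[u]_{<0}$, $[u]_0$, $[u]_{>0}$ be its parts of negative, zero and positive degree. Let $\mathfrak n=\mathfrak n_{<0}\oplus\mathfrak n_0\oplus\mathfrak n_{>0}$ be the nilpotent Lie algebra generated by the $X_i$.

\subsection{The factorization}
We claim that $g=(1+X_1)\cdots(1+X_n)$ factors as $g_-g_0g_+$, with factors in the groups $\exp\mathfrak n_{<0}$, $\exp\mathfrak n_0$ and $\exp\mathfrak n_{>0}$.

By induction, $g'=(1+X_2)\cdots(1+X_n)$ has such a factorization $g'_-g'_0g'_+$, not involving $X_1$. Put $K=(g'_-)^{-1}X_1g'_-\in\mathfrak n$. Any product of two elements of the ideal generated by $X_1$ vanishes. Hence $g=g'_-(1+K)g_0'g_+'$ factors with
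\[g_-=g'_-(1+[K]_{<0}),\quad g_0=(1+[K]_0)\,g_0',\quad g_+=\big(1+(g_0')^{-1}[K]_{>0}\,g_0'\big)g'_+ .\]
This proves the claim. We show below that
\begin{equation}\label{eq:K}
[K]_0=\sum_{B\ni1}L_B(m).
\end{equation}
The same statement applies to the products starting at $X_2,X_3,\dots$. Since $\mathfrak n$ is graded by the set of letters used, part (i) follows. It also follows that the component of $g_0$ using all $n$ letters is $\sum_P\oprod_BL_B(m)$. The corresponding component of $g$ is $X_1\cdots X_n$, and
\[g-g_0=(g_--1)g_0g_++g_0(g_+-1)\in\mathfrak n_{<0}\mathcal R+\mathcal R\,\mathfrak n_{>0}.\]
This gives part (ii).

\subsection{Coefficients of words}
Put $u=(g'_-)^{-1}$. Then $u-1$ has only terms of negative degree, and $ug'=g_0'g_+'$ has none. Therefore
\[u=1-[u(g'-1)]_{<0}.\]
Here $g'-1$ is the sum of all nonempty increasing words in $X_2,\dots,X_n$. Iterating, the coefficient of a word in $u$ is a sum over the ways to cut it into increasing pieces. The end of each piece contributes $-\ind[M<0]$, where $M$ is the degree of the prefix ending there. A cut is forced at a descent and at the end of the word. At an ascent it is optional, and the two options add up to $\ind[M\ge0]$.

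Similarly, $(g')^{-1}g'_-$ has no terms of negative degree, so
\[g'_-=1-[((g')^{-1}-1)g'_-]_{<0},\qquad (g')^{-1}=(1-X_n)\cdots(1-X_2).\]
Now a word is cut into decreasing pieces. Each letter carries a sign $-1$, and the start of each piece contributes $-\ind[M'<0]$, where $M'$ is the degree of the suffix starting there. A letter that comes first, or follows a smaller letter, thus contributes $\ind[M'<0]$. Every other letter contributes $-\ind[M'\ge0]$.

Consider a word $X_\sigma$ of degree zero in $K=uX_1g'_-$. If $X_1$ is preceded by a letter, that position is a descent. If it is followed by a letter, that position is an ascent. To the left of $X_1$, the first rule gives the factors of \eqref{eq:eps} with $\theta_j=0$. To the right of $X_1$, the degrees of a suffix and of the complementary prefix satisfy $M'=-M$, so $M'<0$ means $M\ge1$. The second rule then gives the factors of \eqref{eq:eps} with $\theta_j=1$. This proves \eqref{eq:K}.

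Finally, $g_0=[g_-^{-1}g]_0=1+[g_-^{-1}(g-1)]_0$. The first rule applies to $g_-^{-1}$. So the coefficient of a word of degree zero in $g_0$ is the same sum over cuts, with no factor at the end of the word. It equals $\epsilon^0_\sigma(m)$, which proves part (iii).\qed

\section{Integrals over the polytope}\label{app:poly}

We prove Lemma \ref{lem:poly}. The case $n=1$ is immediate, so let $n\ge2$.

\smallskip
(i) For distinct $i,j\notin S$,
\[h_r(S\cup\{i,j\})-h_r(S\cup\{i\})-h_r(S\cup\{j\})+h_r(S)=e^{r(z_S-|z|/2)}\frac{(e^{rz_i}-1)(e^{rz_j}-1)}{r^2}>0,\]
with the value $z_iz_j$ at $r=0$. So $h_r$ is strictly supermodular. By the standard description of such polytopes \cite{Ed,Po}, $\Pi_r(z)$ is simple and has one vertex for each $\sigma\in S_n$, defined by equality on the final segments of $\sigma$. Solving these equations gives the point $x^\sigma$ of \eqref{eq:vertex}. The edges at $x^\sigma$ point along the vectors $e_{\sigma_{j+1}}-e_{\sigma_j}$, which form a basis of the lattice $\{x\in\Z^n:|x|=0\}$.

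Brion's formula \cite{Br,Ba} applies to a simple polytope whose edges at each vertex $x$ point along a lattice basis $u_1,\dots,u_{n-1}$. It says that the integral of the exponential of a linear form $\xi$, for the lattice-normalized measure, is $\sum_xe^{x\cdot\xi}\prod_j(-u_j\cdot\xi)^{-1}$. This is the assertion.

\smallskip
(ii) In (i), take the part of degree $|k|$ in $\xi$, expand in the ratios $\xi_j/\xi_i$ with $i<j$, and compare coefficients of $\xi^k$. This shows that $J_k=\int_{\Pi_r(z)}x^kdx$ is a homogeneous polynomial of degree $|k|+n-1$ in the $x_i^\sigma$, with rational coefficients. Each $x^\sigma_i$ is entire in $z$, and its Taylor series lies in $\Q[r][[z]]$ and has order at least $2$. So the same holds for $J_k$, with order at least $2(|k|+n-1)$.

Fix $r$ and positive $z_j$ for $j\ne i$, and let $z_i\to0^+$. By \eqref{eq:vertex}, the polytope stays bounded and lies in a slab $|x_i|\le Cz_i$. We may use $x_i$ as one of the $n-1$ coordinates of integration, so $J_k=O(z_i^{k_i+1})$. By analyticity, $J_k$ is divisible by $z_i^{k_i+1}$ for every $i$. The claims about $I_k=J_k/z^k$ follow.

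\smallskip
(iii) The zonotope in \eqref{eq:Z0} has the vertices $(z_i\delta_i^\sigma)_i$, so it equals $\Pi_0(z)$. It is symmetric about the origin, so its odd moments vanish. Its volume is the sum, over the spanning trees on $[n]$, of the product of $z_iz_j$ over the edges \cite{Po}. By Cayley's formula this sum is $z_1\cdots z_n|z|^{n-2}$.\qed

\end{document}
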